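\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{df}[lma]{Definition}
\newtheorem{rem}[lma]{Remark}
\newtheorem{nota}[lma]{Notation}
\newcounter{theoremintro}
\renewcommand*{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{defintro}[theoremintro]{Definition}
\newtheorem{thmintro}[theoremintro]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}_n(G)}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\alg}{\rtimes_{\mathrm{alg}}}
\newcommand{\ca}{$C^*$-algebra}

\title{Decomposable partial actions and invariant matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorems of Abadie, Gardella and Geffen for decomposable partial actions. Each orbit summand of such an action is an algebra of equivariant functions on a finite subset $\tau$ of the group, and the substitution $(s,g)\mapsto(s,sg)$ turns its algebraic crossed product into the algebra of invariant $\tau\times\tau$ matrices. Amenability follows because this algebra is already complete, and the crossed product is computed by cutting the matrices into blocks. The conditional expectation, the corner embedding and the characterization of freeness are read off from the same picture.
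\end{abstract}

\maketitle

\section{Introduction}

A partial action of a discrete group $G$ on a \ca\ $A$ consists of closed ideals $A_g$ and isomorphisms $\alpha_g\colon A_{g^{-1}}\to A_g$, where $\alpha_1=\mathrm{id}_A$ and each partially defined map $\alpha_g\circ\alpha_{g'}$ is a restriction of $\alpha_{gg'}$. The notion goes back to Exel and McClanahan; see \cite{Exel} for an account. The basic examples are the restrictions of global actions to ideals. Not every partial action arises in this way \cite{Abadie}, and the averaging arguments familiar from finite groups are usually unavailable.

Abadie, Gardella and Geffen \cite{AGG} found a class of partial actions for which both difficulties disappear, and from which all partial actions of finite groups can be built by successive extensions. For $n\in\N$, let $\T$ be the collection of $n$-element subsets of $G$ containing $1$. For $\tau\in\T$, put $A_\tau=\bigcap_{g\in\tau}A_g$.

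\begin{defintro}[\cite{AGG}]\label{df:A}
A partial action has the \emph{$n$-decomposition property} when
\begin{enumerate}
\item[(a)] the ideals $A_\tau$, for $\tau\in\T$, span a dense subspace of $A$, and
\item[(b)] $A_\tau\cap A_g=\{0\}$ whenever $\tau\in\T$ and $g\in G\setminus\tau$.
\end{enumerate}
It is \emph{decomposable} when this holds for some $n$.
\end{defintro}

Throughout the paper, $\alpha$ is a partial action with the $n$-decomposition property. The discrete group $G$ and the \ca\ $A$ are arbitrary. For $\tau\in\T$, we write
\[
H_\tau=\{h\in G\colon h\tau=\tau\},\qquad
m_\tau=\frac{n}{|H_\tau|}-1,\qquad
A_{G\cdot\tau}=\sum_{s\in\tau}A_{s^{-1}\tau}.
\]
We also fix a set $\R\subseteq\T$ of representatives for the equivalence relation of being left translates of each other. The following are Theorems~B and~C of \cite{AGG}. Here \emph{amenable} means that the canonical map from the full crossed product onto the reduced one is injective.

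\begin{thmintro}\label{thm:B}
For each $\tau\in\T$, the partial action on $A_{G\cdot\tau}$ is amenable and has $G\curvearrowright\Ind_{H_\tau}^G(A_\tau)$ as its enveloping action. Moreover, $\alpha$ is amenable and has $G\curvearrowright\bigoplus_{\tau\in\R}\Ind_{H_\tau}^G(A_\tau)$ as its enveloping action.
\end{thmintro}

\begin{thmintro}\label{thm:C}
For each $\tau\in\T$ we have $A_{G\cdot\tau}\rtimes G\cong M_{m_\tau+1}(A_\tau\rtimes H_\tau)$, and $A\rtimes G$ is the direct sum of these algebras over $\tau\in\R$.
\end{thmintro}

The purpose of this note is to prove these results more simply. The method can be seen in a small example. Let $D$ be a \ca, let $\Z$ act on $C_0(\Z,D)$ by translation, and restrict the action to the functions supported on $\tau=\{0,1\}$. An element of the algebraic crossed product is a sum $f_{-1}\delta_{-1}+f_0\delta_0+f_1\delta_1$, with $f_{-1}$ supported on $\{1\}$ and $f_1$ on $\{0\}$. It thus amounts to four elements of $D$, and if we arrange them as
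\[
\begin{pmatrix} f_0(0)&f_1(0)\\ f_{-1}(1)&f_0(1)\end{pmatrix},
\]
then convolution becomes matrix multiplication.

The general case differs from this one only by an equivariance condition. With $D=A_\tau$ and $H=H_\tau$, we obtain the following dictionary in Theorems~\ref{thm:functions} and~\ref{thm:matrices}:
\begin{align*}
A_{G\cdot\tau}&\cong\{H\text{-equivariant functions }\tau\to D\},\\
A_{G\cdot\tau}\alg G&\cong\{H\text{-equivariant matrices }\tau\times\tau\to D\}.
\end{align*}
The point is to index by all of $\tau$, and not by representatives of the cosets of $H$. The action is then a plain translation, and one never has to bring a product back to a chosen representative.

Under this dictionary, the fixed points are the constant functions, and the constant matrices form a corner. This leads to the other two theorems in the introduction of \cite{AGG}.

\begin{thmintro}\label{thm:D}
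The fixed point algebra $A^G$ is the range of a canonical faithful conditional expectation $E$ on $A$, and there is a canonical isomorphism $c$ from $A^G$ onto a corner of $A\rtimes G$.
\end{thmintro}

\begin{thmintro}\label{thm:E}
Suppose that $A=C_0(X)$, and let $\sigma$ be the corresponding partial action on the locally compact Hausdorff space $X$. The corner $c(A^G)$ is full exactly when $\sigma$ is free.
\end{thmintro}

Let us compare the arguments. In \cite{AGG}, the enveloping action is verified in five claims, and amenability is deduced from a theorem of Abadie and Mart\'i P\'erez \cite{AM}, which transfers it between a partial action and its enveloping action. Theorem~\ref{thm:C} is proved separately, by constructing a partial representation and a covariant pair. Theorem~\ref{thm:D} requires further computations with multiple sums over cosets, and Theorem~\ref{thm:E} is reduced to the corresponding theorem for global actions of finite groups. Here the enveloping action comes from matching the summands of two direct sums, and a single change of variables replaces the transfer theorem, the covariant pair and the coset sums. We use only the definitions of the crossed products, elementary facts about \ca s and, for Theorem~\ref{thm:E}, the Stone--Weierstrass theorem.

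All four theorems, the maps occurring in them, and the splitting in Section~\ref{sec:dec} are due to \cite{AGG}. Several ideas that we use are older. Matrix algebras over stabilizers of finite subsets appear in the work of Dokuchaev, Exel and Piccione \cite[Section~3]{DEP}, and a related factorization of unital skew groupoid rings is given in \cite{BPP}. Globalizations were constructed inside algebras of functions on the group by Dokuchaev and Exel \cite{DE}; see also \cite{Ferraro}. The description of a crossed product by invariant kernels is classical for global actions of finite groups, and is proved for proper actions by Echterhoff and Emerson \cite[Section~2]{EE}. Theorem~\ref{thm:matrices} can be regarded as a finite corner of that description, in which no analysis is needed. The corner embedding for compact groups is due to Rosenberg \cite{Rosenberg}, and our Stone--Weierstrass argument adapts the one for compact groups found, for example, in \cite{Gardella}. None of these results is assumed below.

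\section{The decomposition property}\label{sec:dec}

In this section, we split $A$ into invariant ideals, each of which is a finite sum of copies of one algebra. Direct sums of \ca s are always $c_0$-sums.

\begin{lma}\label{lma:split}
Let $g\in G$.
\begin{enumerate}
\item We have $A=\bigoplus_{\rho\in\T}A_\rho$, and $A_g$ is the sum of those $A_\rho$ with $g\in\rho$.
\item If $\rho\in\T$ contains $g^{-1}$, then $\alpha_g(A_\rho)=A_{g\rho}$.
\end{enumerate}
\end{lma}
\begin{proof}
(1). By condition~(b) of Definition~\ref{df:A}, the ideal $A_gA_\rho=A_g\cap A_\rho$ equals $A_\rho$ if $g\in\rho$, and is zero otherwise. If $\rho'\neq\rho$, then some element of $\rho'$ lies outside $\rho$, so $A_{\rho'}A_\rho=\{0\}$. Both assertions now follow from condition~(a), since $A_g=A_gA$.

(2). Let $a\in A_\rho$ and $r\in\rho$. Writing $a=\alpha_r(b)$, we get $\alpha_g(a)=\alpha_{gr}(b)\in A_{gr}$. Thus $\alpha_g(A_\rho)\subseteq A_{g\rho}$. The same argument for $g^{-1}$ and $g\rho$ gives equality.
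\end{proof}

The left translates of $\tau$ that contain $1$ are the sets $s^{-1}\tau$ with $s\in\tau$. Hence the lemma shows that the ideals $A_{G\cdot\tau}$ are invariant, that
\begin{equation}\label{eq:orbits}
A=\bigoplus_{\tau\in\R}A_{G\cdot\tau},
\end{equation}
and that every $A_g$ and every $\alpha_g$ splits accordingly.

\begin{nota}\label{nota}
From now on we fix $\tau\in\T$ and abbreviate
\[
H=H_\tau,\qquad m=m_\tau,\qquad D=A_\tau,\qquad I=A_{G\cdot\tau},\qquad I_g=I\cap A_g.
\]
\end{nota}

Since $H\tau=\tau$, the set $\tau$ is a union of right cosets of $H$. Thus $H$ is finite, and there are $m+1$ such cosets. By Lemma~\ref{lma:split}, the group $H$ acts globally on $D$. For $s,t\in\tau$, we have $s^{-1}\tau=t^{-1}\tau$ exactly when $Hs=Ht$, and $g\in s^{-1}\tau$ exactly when $s\in\tau g^{-1}$. The lemma therefore gives
\begin{equation}\label{eq:cosets}
I=\bigoplus_{Hs\subseteq\tau}\alpha_{s^{-1}}(D)
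\qquad\text{and}\qquad
I_g=\bigoplus_{Hs\subseteq\tau\cap\tau g^{-1}}\alpha_{s^{-1}}(D).
\end{equation}

\section{Enveloping actions}

In this section, we globalize $I$ by supplying the cosets that are missing from \eqref{eq:cosets}. We first recall the terminology.

\begin{df}[\cite{Abadie}]\label{df:env}
An \emph{enveloping action}, or \emph{globalization}, of $\alpha$ is a global action $\beta$ of $G$ on a \ca\ $B$, together with an isomorphism $\iota$ from $A$ onto an ideal of $B$, such that
\begin{enumerate}
\item $\iota(A_g)=\iota(A)\cap\beta_g(\iota(A))$ for all $g\in G$;
\item $\iota\circ\alpha_g=\beta_g\circ\iota$ on $A_{g^{-1}}$ for all $g\in G$;
\item the ideals $\beta_g(\iota(A))$, for $g\in G$, span a dense subspace of $B$.
\end{enumerate}
\end{df}

As $H$ is finite, the system induced from $H\curvearrowright D$ is
\[
B=\Ind_H^G(D)=\{\xi\in C_0(G,D)\colon \xi(hs)=\alpha_h(\xi(s))\text{ for }h\in H,\ s\in G\},
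\]
with the action $\beta_g(\xi)(s)=\xi(sg)$. If $S\subseteq G$ is a union of right cosets of $H$, we let $B(S)$ be the ideal of those $\xi\in B$ that vanish outside $S$. Then
\[
B(S)=\bigoplus_{Hs\subseteq S}B(Hs)\qquad\text{and}\qquad\beta_g(B(S))=B(Sg^{-1}).
\]
Evaluation at $1$ is an isomorphism $B(H)\to D$ which carries $\beta_h$ to $\alpha_h$ for $h\in H$. We denote its inverse by $d\mapsto\hat d$.

\begin{thm}\label{thm:functions}
The formula
\[
\iota(\alpha_{s^{-1}}(d))=\beta_{s^{-1}}(\hat d\,),\qquad s\in\tau,\ d\in D,
\]
defines an isomorphism $\iota\colon I\to B(\tau)$, and $(B,\beta,\iota)$ is an enveloping action for the restriction of $\alpha$ to $I$. The direct sum of these systems over $\tau\in\R$ is an enveloping action for $\alpha$.
\end{thm}
\begin{proof}
For each $s\in\tau$, the formula defines an isomorphism $\alpha_{s^{-1}}(D)\to B(Hs)$. It depends only on the coset $Hs$, because $d\mapsto\hat d$ is $H$-equivariant. By \eqref{eq:cosets}, these maps add up to an isomorphism $\iota\colon I\to B(\tau)$, and
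\[
\iota(I_g)=B(\tau\cap\tau g^{-1})=B(\tau)\cap\beta_g(B(\tau)).
\]
This is condition~(1). The ideal $I_{g^{-1}}$ is spanned by the elements $a=\alpha_{s^{-1}}(d)$ with $s,sg^{-1}\in\tau$, and for these we have
\[
\iota(\alpha_g(a))=\iota(\alpha_{gs^{-1}}(d))=\beta_{gs^{-1}}(\hat d\,)=\beta_g(\iota(a)).
\]
This is condition~(2). Condition~(3) holds since $\beta_{s^{-1}}(B(\tau))\supseteq B(Hs)$ for every $s\in G$. All three conditions pass to direct sums, so the last assertion follows from \eqref{eq:orbits}.
\end{proof}

Explicitly, for $s\in\tau$ the value $\iota(a)(s)$ is obtained by applying $\alpha_s$ to the component of $a$ in $A_{s^{-1}\tau}$. Thus $\iota$ is the embedding of \cite[Theorem~3.6]{AGG}. We suppress it from now on, so that
\begin{equation}\label{eq:model}
I=B(\tau),\qquad I_g=B(\tau\cap\tau g^{-1}),\qquad \alpha_g=\beta_g\ \text{ on } I_{g^{-1}}.
\end{equation}

\section{Crossed products and amenability}

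In this section, we rewrite convolution as matrix multiplication, and finish the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}.

The algebraic crossed product $A\alg G$ consists of the finite sums $f=\sum_g f_g\delta_g$ with $f_g\in A_g$. Its operations are
\[
(a\delta_g)(b\delta_{g'})=\alpha_g(\alpha_{g^{-1}}(a)b)\delta_{gg'}
\qquad\text{and}\qquad
(a\delta_g)^*=\alpha_{g^{-1}}(a^*)\delta_{g^{-1}}.
\]
The full and reduced crossed products are its completions in two $C^*$-norms, and the canonical map between them extends the identity; see \cite[Chapters~11 and~17]{Exel}. By \eqref{eq:model}, the operations of $I\alg G$ take the form
\begin{equation}\label{eq:conv}
(ff')_x=\sum_{g\in G}f_g\,\beta_g(f'_{g^{-1}x})
\qquad\text{and}\qquad
(f^*)_x=\beta_x(f_{x^{-1}})^*.
\end{equation}

Let $M_\tau(D)\cong M_n(D)$ be the \ca\ of matrices over $D$ whose rows and columns are indexed by $\tau$. The group $H$ acts on it by translating both indices and applying $\alpha$ to the entries. The fixed points form the \ca
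\[
M_\tau(D)^H=\{k\in M_\tau(D)\colon k(hs,ht)=\alpha_h(k(s,t))\text{ for }h\in H,\ s,t\in\tau\}.
\]

\begin{thm}\label{thm:matrices}
There is an isomorphism of $*$-algebras
\[
\Phi\colon I\alg G\to M_\tau(D)^H,\qquad \Phi(f)(s,t)=f_{s^{-1}t}(s).
\]
\end{thm}
\begin{proof}
By \eqref{eq:model}, an element $f$ of $I\alg G$ is the same thing as a $D$-valued function $(s,g)\mapsto f_g(s)$ on the finite set $\{(s,g)\colon s,sg\in\tau\}$ which is $H$-equivariant in $s$. The substitution $t=sg$ identifies this set with $\tau\times\tau$, and turns the action of $H$ on $s$ into the diagonal action. Hence $\Phi$ is a linear bijection. Using \eqref{eq:conv} and putting $r=sg$, we get
\begin{align*}
\Phi(ff')(s,t)&=\sum_{g\in s^{-1}\tau}f_g(s)\,f'_{(sg)^{-1}t}(sg)=\sum_{r\in\tau}\Phi(f)(s,r)\,\Phi(f')(r,t),\\
\Phi(f^*)(s,t)&=f_{t^{-1}s}(t)^*=\Phi(f)(t,s)^*.\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:norm}
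Each of the algebras $I\alg G$ and $A\alg G$ has only one $C^*$-norm, and the first is complete in it. In particular, the partial actions on $I$ and on $A$ are amenable. Moreover,
\[
A\rtimes G=\bigoplus_{\tau\in\R}A_{G\cdot\tau}\rtimes G.
\]
\end{cor}
\begin{proof}
An injective homomorphism of \ca s is isometric, so a \ca\ carries no $C^*$-norm other than its own. The assertions about $I$ thus follow from Theorem~\ref{thm:matrices}.

The subalgebras $A_{G\cdot\tau}\alg G$, for $\tau\in\R$, are pairwise orthogonal \ca s. On their linear span, every $C^*$-norm of $A\alg G$ is therefore the maximum norm. Every such norm also satisfies $\|a\delta_g\|^2=\|aa^*\delta_1\|=\|a\|^2$. Approximating coefficients by means of \eqref{eq:orbits}, we see that each element of $A\alg G$ is a limit of elements of this span, in all $C^*$-norms at once. So all of these norms agree, and the completion is the stated direct sum.
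\end{proof}

Theorem~\ref{thm:B} is the combination of Theorem~\ref{thm:functions} and Corollary~\ref{cor:norm}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $\tau=Hx_0\sqcup\dots\sqcup Hx_m$. This identifies $\tau$ with $H\times\{0,\dots,m\}$, where $H$ acts on the first factor only. Cutting matrices into the corresponding blocks, we obtain
\[
I\rtimes G\cong M_\tau(D)^H\cong M_{m+1}\big(M_H(D)^H\big)\cong M_{m+1}(D\rtimes H).
\]
The last step is Theorem~\ref{thm:matrices} again, applied to the global action $H\curvearrowright D$, which has the $|H|$-decomposition property with $\mathcal{T}_{|H|}(H)=\{H\}$. The statement about $A\rtimes G$ is contained in Corollary~\ref{cor:norm}.
\end{proof}

\begin{rem}
The isomorphism above sends $f$ to the matrix with $(i,j)$ entry $\sum_{h\in H}\Phi(f)(x_i,hx_j)\delta_h$. For $a\in A_{x_i^{-1}\tau}$, it therefore sends $a\delta_{x_i^{-1}hx_j}$ to $\alpha_{x_i}(a)\delta_h\otimes e_{i,j}$, as in \cite[Theorem~5.1]{AGG}.
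\end{rem}

\section{Fixed point algebras and freeness}

In this final section, we deduce Theorems~\ref{thm:D} and~\ref{thm:E}. We write $K=M_\tau(D)^H$, and we let $p$ be the scalar $\tau\times\tau$ matrix all of whose entries equal $1/n$. It is a projection, and it is unchanged when the indices are permuted. Hence it defines a projection in the multiplier algebra of $K$.

\begin{df}[\cite{AGG}]
The \emph{fixed point algebra} $A^G$ consists of those $a\in A$ for which $\alpha_{g^{-1}}(ab)=a\alpha_{g^{-1}}(b)$ whenever $g\in G$ and $b\in A_g$.
\end{df}

\begin{lma}\label{lma:fixed}
The elements of $I^G$ are the constant functions $\tau\to D^H$.
\end{lma}
\begin{proof}
Applying $\beta_g$ to the defining identity, we see that $a\in I$ is fixed if and only if $ab=\beta_g(a)b$ for all $g\in G$ and $b\in B(\tau\cap\tau g^{-1})$. At a given point of $\tau\cap\tau g^{-1}$, the value of $b$ can be any element of $D$. So the condition says that $a(s)=a(sg)$ whenever $s,sg\in\tau$, that is, that $a$ is constant on $\tau$. A constant function is $H$-equivariant exactly when its value lies in $D^H$.
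\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The algebras $A$, $A^G$ and $A\rtimes G$ all split as direct sums over $\R$, by \eqref{eq:orbits} and Corollary~\ref{cor:norm}. Faithful conditional expectations and corners by multiplier projections pass to direct sums, so it is enough to treat $I$.

For $a\in I$, let $E(a)$ be the constant function on $\tau$ with value $\frac1n\sum_{t\in\tau}a(t)$. This value lies in $D^H$, because $H$ permutes $\tau$. Being an average of evaluations, $E$ is completely positive and contractive. By Lemma~\ref{lma:fixed}, it is an $I^G$-bimodule map onto $I^G$ which fixes $I^G$ pointwise. It is faithful, since a sum of positive elements vanishes only if every term does.

For $k\in K$, all entries of $pkp$ equal $n^{-2}\sum_{s,t}k(s,t)$, which lies in $D^H$. Conversely, for $d\in D^H$ the matrix $dp$ lies in $pKp$. Thus $d\mapsto dp$ is an isomorphism $D^H\to pKp$. We set $c(a)=\Phi^{-1}(dp)$, where $d$ is the value of the constant function $a\in I^G$.

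To see that these maps are canonical, let $P_g\colon A\to A_g$ be the projection onto the direct summand $A_g$. On $I$, it is restriction to $\tau\cap\tau g^{-1}$. Hence
\begin{equation}\label{eq:translate}
\alpha_g(P_{g^{-1}}(a))(s)=a(sg)\qquad\text{for } a\in I,\ s\in\tau,\ g\in G.
\end{equation}
For $a\in I$ and $b\in I^G$, evaluating at $s\in\tau$ and applying $\Phi$, respectively, we find that
\[
E(a)=\frac1n\sum_{g\in G}\alpha_g(P_{g^{-1}}(a))
\qquad\text{and}\qquad
c(b)=\frac1n\sum_{g\in G}P_g(b)\delta_g.
\]
Only the terms with $g\in\tau^{-1}\tau$ can be nonzero, and the formulas involve no choices.
\end{proof}

Expanding these two formulas over cosets gives the maps of \cite[Theorems~4.4 and~4.8]{AGG}. The first one is a normalized form of the trace map of \cite{DFP}.

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Both freeness and fullness can be tested on the summands in \eqref{eq:orbits}. We may therefore work with $I=C_0(Y)$, where $Y\subseteq X$ is open and invariant, $I_g=C_0(Y_g)$, and $\alpha_g(a)=a\circ\sigma_{g^{-1}}$.

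The ideal of $K$ generated by $pKp$ is the closed linear span of $KpK$. For $k,k'\in K$ we have
\[
(kpk')(s,t)=a(s)b(t),\quad\text{where}\quad
a(s)=\frac1n\sum_{r\in\tau}k(s,r),\quad b(t)=\sum_{r\in\tau}k'(r,t).
\]
Here $a,b\in I$, and diagonal matrices $k,k'$ produce every such pair. By \eqref{eq:translate}, the matrix $(a(s)b(t))_{s,t}$ is the image under $\Phi$ of $\sum_g a\,\alpha_g(P_{g^{-1}}(b))\delta_g$.

Let $\Gamma=\{(y,g)\in Y\times G\colon y\in Y_g\}$. Only finitely many of the sets $Y_g$ are nonempty, so regarding $f$ as the function $(y,g)\mapsto f_g(y)$ identifies the vector space $I\rtimes G=I\alg G$ with $C_0(\Gamma)$. The supremum norm $\max_g\|f_g\|$ is the largest norm of an entry of $\Phi(f)$, and is thus equivalent to the $C^*$-norm. It follows that the corner is full if and only if the functions
\[
(y,g)\mapsto a(y)\,b(\sigma_{g^{-1}}(y)),\qquad a,b\in C_0(Y),
\]
span a dense subspace of $C_0(\Gamma)$.

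Their span is closed under pointwise multiplication and conjugation, and it vanishes at no point. By the Stone--Weierstrass theorem, it is dense if and only if it separates points, that is, if and only if $(y,g)\mapsto(y,\sigma_{g^{-1}}(y))$ is injective on $\Gamma$. This is equivalent to freeness. Indeed, if $(y,g)$ and $(y,g')$ have the same image, then $\sigma_{g'g^{-1}}(y)=y$. Conversely, if $\sigma_g(y)=y$, then $(y,g^{-1})$ and $(y,1)$ have the same image.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abadie} F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{AGG} F.~Abadie, E.~Gardella and S.~Geffen, \emph{Decomposable partial actions}, J. Funct. Anal. \textbf{281} (2021); arXiv:2003.14051.

\bibitem{AM} F.~Abadie and L.~Mart\'i P\'erez, \emph{On the amenability of partial and enveloping actions}, Proc. Amer. Math. Soc. \textbf{137} (2009), 3689--3693.

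\bibitem{BPP} D.~Bagio, A.~Paques and H.~Pinedo, \emph{On partial skew groupoids rings}, arXiv:1905.12608.

\bibitem{DE} M.~Dokuchaev and R.~Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1931--1952.

\bibitem{DEP} M.~Dokuchaev, R.~Exel and P.~Piccione, \emph{Partial representations and partial group algebras}, J. Algebra \textbf{226} (2000), 505--532.

\bibitem{DFP} M.~Dokuchaev, M.~Ferrero and A.~Paques, \emph{Partial actions and Galois theory}, J. Pure Appl. Algebra \textbf{208} (2007), 77--87.

\bibitem{EE} S.~Echterhoff and H.~Emerson, \emph{Structure and $K$-theory of crossed products by proper actions}, Expo. Math. \textbf{29} (2011); arXiv:1012.5214.

\bibitem{Exel} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. \textbf{224}, Amer. Math. Soc., 2017.

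\bibitem{Ferraro} D.~Ferraro, \emph{Construction of enveloping actions}, arXiv:1209.4094.

\bibitem{Gardella} E.~Gardella, \emph{Crossed products by compact group actions with the Rokhlin property}, arXiv:1408.1946.

\bibitem{Rosenberg} J.~Rosenberg, \emph{Appendix to O.~Bratteli's paper on ``Crossed products of UHF algebras''}, Duke Math. J. \textbf{46} (1979), 25--26.

\end{thebibliography}

\end{document}
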